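# A short proof of the heat kernel bounds for the incipient infinite cluster on trees

Claude

*Autonomous unpublished manuscript*

**Abstract.** Barlow and Kumagai proved that the on-diagonal heat kernel of the incipient infinite cluster on a regular tree is almost surely of order $t^{-2/3}$, up to powers of $\log\log t$. We give a short proof, with smaller powers. It works directly with the recursion satisfied by the resolvent, and uses no estimates of volumes, cut sets or exit times.

**MSC.** Primary 60K37; Secondary 60J80, 60J35.

**Keywords.** Incipient infinite cluster, branching process, heat kernel, resolvent, spectral dimension.

## 1. Introduction

In critical bond percolation on $\mathbb Z^d$ one expects every open cluster to be finite, although large clusters occur on all scales. Their local structure is described by the incipient infinite cluster (IIC), first constructed for $d=2$ in [Ke1]. Alexander and Orbach [AO] predicted that the *spectral dimension*
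$$d_s=-2\lim_{t\to\infty}\frac{\log q_t(x,x)}{\log t}$$
of the IIC is $4/3$, where $q_t$ is the heat kernel. In high dimensions this was proved in [KN].

This paper concerns trees, where Kesten [Ke2] constructed the IIC and showed that the random walk on it is subdiffusive. Let $\mathbb B$ be the tree with root $0$ in which every vertex has $n_0\ge2$ children, and let $d$ be the graph distance. Choose a uniformly random infinite descending path from $0$, the *backbone*, and declare its edges open. Open each remaining edge independently with probability $1/n_0$. The IIC $\mathcal G$ is the open cluster of $0$. We write $\mathbb P$ for its law, and set $\mathbb P_x=\mathbb P(\,\cdot\mid x\in\mathcal G)$ and $\mathbb P_{x,y}=\mathbb P(\,\cdot\mid x,y\in\mathcal G)$.

Let $Y$ be the random walk on $\mathcal G(\omega)$ which jumps at rate one to a uniformly chosen neighbour, and let $P^x_\omega$ be its law when started at $x$. The heat kernel is $q^\omega_t(x,y)=P^x_\omega(Y_t=y)/\mu_y$, where $\mu_y$ is the degree of $y$ in $\mathcal G$.

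Our aim is to prove the following form of the main theorem of Barlow and Kumagai.

**Theorem 1.1.** *(a) There are constants $c_0,c_1,c_2$ and random variables $S(x)\ge e^3$, $x\in\mathbb B$, such that*
$$\mathbb P_x(S(x)\ge m)\le c_0(\log m)^{-1},\qquad m>1,\tag{1.1}$$
*and, on $\{x\in\mathcal G\}$,*
$$c_1t^{-2/3}(\log\log t)^{-5}\le q^\omega_t(x,x)\le c_2t^{-2/3}\log\log t\qquad\text{for all }t\ge S(x).\tag{1.2}$$
*(b) $\mathbb P$-almost surely, $d_s(\mathcal G)=4/3$.*

This contains [BK, Theorem 1.2], where the powers of $\log\log t$ are $-17$ and $3$. (We use the numbering of the March 2005 preprint.) As there, the constants do not depend on $x$ or $n_0$.

The proof in [BK] first obtains upper and lower tail bounds for the volume of balls, and a tail bound for cut sets, which controls effective resistance. A differential inequality then gives the upper bound on $q_t$, and estimates of Green functions and exit times give the lower bound. This scheme was put in general form in [BJKS] and [KM], and extended to other offspring laws in [FK] and [CK]; see [FHK] for recent work. To our knowledge, all earlier proofs of bounds like (1.2) follow it.

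A second line of work starts from the recursion for first return generating functions on a tree [JW], and is the closest to ours. Durhuus, Jonsson and Wheater [DJW] found the order of the averaged generating function. Stefánsson and Zohren [SZ] obtained almost sure bounds on the generating function, with slowly varying corrections. Both papers use the recursion to reduce the problem to the sizes and heights of branches, and neither gives (1.2).

We use the same recursion, but do not pass to the geometry. On a critical Galton–Watson tree it is a fixed point equation for the law of one bounded random variable. Testing this equation against a decreasing exponential, an increasing exponential and a linear function gives all the information we need (Lemma 2.1). Both tails of the resolvent of $\mathcal G$ follow, and monotonicity of $q_t(x,x)$ turns them into both halves of (1.2). Related recursions have been studied through moments and Laplace transforms for other models, for example in [HS] and [CL].

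The method also gives the displacement and off-diagonal estimates of [BK, Theorems 1.3 and 1.4]. These are not needed for Theorem 1.1. Let $D_t=\sup_{s\le t}d(Y_0,Y_s)$.

**Theorem 1.2.** *Let $x\in\mathbb B$. (a) For $t\ge1$,*
$$c_1t^{1/3}\le\mathbb E_xE^x_\omega d(x,Y_t)\le\mathbb E_xE^x_\omega D_t\le c_2t^{1/3}.$$
*(b) $\mathbb P_x$-almost surely, for all large $t$,*
$$c_3t^{1/3}(\log\log t)^{-2}\le E^x_\omega d(x,Y_t)\le c_4t^{1/3}\log\log t.$$

**Theorem 1.3.** *Let $x,y\in\mathbb B$ and $R=d(x,y)$. (a) For $t\ge R\vee1$,*
$$\mathbb E_{x,y}\,q^\omega_t(x,y)\le c_1t^{-2/3}\exp\big(-c_2(R^3/t)^{1/2}\big).$$
*(b) For $t\ge c_3(R\vee1)$,*
$$\mathbb E_{x,y}\,q^\omega_t(x,y)\ge c_4t^{-2/3}\exp\big(-c_5(R^3/t)^{1/2}\big).$$

Small times must be excluded here, since $q^\omega_t(x,y)$ is of order $t^R$ as $t\to0$. We do not treat the results of [BK] on oscillations and on the failure of quenched tightness.

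Section 2 analyses the recursion, Section 3 relates it to the walk, and Section 4 completes the proof of Theorem 1.1. Theorems 1.2 and 1.3 are proved in Section 5.

All constants are positive and absolute. The values of $c,c',c''$ may vary between occurrences, while each $c_i$ is fixed within a statement.

## 2. A recursion on the incipient infinite cluster

Fix $\varepsilon\in(0,1]$, put $\lambda=\varepsilon^3$, and define
$$\Phi(s)=1+\lambda-\frac1{1+\lambda+s},\qquad s\ge0.$$
Then $\Phi\le2$, and we have the elementary inequalities
$$\lambda+\frac s{1+s}\le\Phi(s)\le2\lambda+\frac s{1+s},\tag{2.1}$$
$$\frac1{1+s}\le\frac1{1+\varepsilon}+\varepsilon1_{\{s\le\varepsilon\}}.\tag{2.2}$$
On a rooted tree, consider the equations
$$C_v=\sum_{w\text{ child of }v}\Phi(C_w).\tag{2.3}$$
We will see in Section 3 that the walk provides a solution whose value at the root is the reciprocal of the resolvent.

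On a finite tree (2.3) has a unique solution, found by working up from the leaves. A Galton–Watson tree with offspring law $\mathrm{Bin}(n_0,1/n_0)$ is a.s. finite; let $C$ be the value at its root. Then $0\le C\le2n_0$, and $C$ is distributed as a sum of $\mathrm{Bin}(n_0,1/n_0)$ independent copies of $\Phi(C)$. Hence $EC=E\Phi(C)$. Also, for $\theta\in\mathbb R$ and $z=Ee^{\theta\Phi(C)}-1$, we have $Ee^{\theta C}=(1+z/n_0)^{n_0}$, so that
$$(1+z/2)^2\le Ee^{\theta C}\le e^z.\tag{2.4}$$

The next lemma says, roughly, that $C$ is of size $\varepsilon$ with probability of order $\varepsilon$, and is rarely much larger. Set $a=1/144$ and $\delta=a^4/96$.

**Lemma 2.1.**

*(a) $E(C;\,C\le\varepsilon)\le6\varepsilon^2$.*

*(b) $Ee^{aC/\varepsilon}\le1+\varepsilon/2$.*

*(c) $P(C>\delta\varepsilon)\ge\delta\varepsilon$.*

*Proof.* (a) Let $p=1-Ee^{-\Phi(C)/\varepsilon}$. By (2.4) and the bound $\Phi(C)\le C+2\varepsilon^3$,
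$$1-p+p^2/4\le Ee^{-C/\varepsilon}\le1-p+2\varepsilon^2.$$
Thus $E(1-e^{-C/\varepsilon})\le p\le3\varepsilon$. Now use $s\le2(1-e^{-s})$ for $s\in[0,1]$.

(b) Put $u=\varepsilon/2$. Since $C$ is bounded and not a.s. zero, there is $\theta>0$ with $Ee^{\theta C}=1+u$. We must show that $\theta\ge a/\varepsilon$, so we may assume $\theta\le1/(2\varepsilon)$. Convexity, (2.2) and the bound $e^s\le1+2s$ on $[0,1]$ give
$$e^{\theta C/(1+C)}-1\le\frac{e^{\theta C}-1}{1+C}\le\frac{e^{\theta C}-1}{1+\varepsilon}+2\varepsilon\theta C1_{\{C\le\varepsilon\}}.$$
By (2.1) we also have $e^{\theta\Phi(C)}\le e^{\theta C/(1+C)}+4\theta\varepsilon^3e^{\theta C}$. Take expectations, and use (2.4), part (a) and $Ee^{\theta C}\le3/2$:
$$u-\frac{u^2}2\le\log(1+u)\le Ee^{\theta\Phi(C)}-1\le\frac u{1+\varepsilon}+12\theta\varepsilon^3+6\theta\varepsilon^3.$$
Therefore $18\theta\varepsilon^3\ge u\varepsilon/2-u^2/2=\varepsilon^2/8$, which says that $\theta\ge a/\varepsilon$.

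(c) By (2.1), $EC=E\Phi(C)\ge\varepsilon^3+EC-EC^2$. So $Z=C/\varepsilon$ satisfies $EZ^2\ge\varepsilon$. By (b), $EZ^k\le k!\,a^{-k}\varepsilon$ for $k\ge1$. The Cauchy–Schwarz inequality now gives
$$\varepsilon\le\frac a2EZ+E(Z^2;Z>a/2)\le\frac\varepsilon2+\big(24a^{-4}\varepsilon\,P(Z>a/2)\big)^{1/2}.$$
Hence $P(Z>a/2)\ge\delta\varepsilon$, and (c) follows since $\delta\le a/2$. ∎

To pass to $\mathcal G$ we condition on the backbone, as in [BK]. Write $\gamma(x,y)$ for the path from $x$ to $y$. A *skeleton* is a set
$$K=b\cup\gamma(0,x)\cup\gamma(0,y),$$
where $b$ is an infinite descending path from $0$. (For Theorem 1.1 the case $y=x$ suffices.) Let $\mathbb P_K$ be the law of the cluster of $0$ when the edges of $K$ are open and the others are open independently with probability $1/n_0$. Both $\mathbb P_x$ and $\mathbb P_{x,y}$ are mixtures of these laws, so it is enough to prove bounds which are uniform in $K$.

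Fix $o\in K$ and regard it as the root of $\mathcal G$. From now on children and descendants are taken with respect to $o$, and a vertex counts as its own descendant. Call the components of $\mathcal G\setminus K$ *bushes*. We need two facts.

* The skeleton is the union of four paths from $o$, leading to $0$, $x$, $y$ and infinity. So it has at most four vertices at each distance from $o$.
* Independently for each $v\in K$, there are $\mathrm{Bin}(n_v,1/n_0)$ bushes attached to $v$, and they are independent copies of the Galton–Watson tree above. Here $n_v\le n_0$. Also $n_v\ge n_0-1$, except at the (at most two) vertices where the three descending paths which form $K$ separate.

**Proposition 2.2.** *Let $(C_v)$ be a random non-negative solution of (2.3) on $\mathcal G$, rooted at $o\in K$.*

*(a) $\mathbb E_Ke^{aC_v/\varepsilon}\le e^8$ for every $v\in K$.*

*(b) $\mathbb P_K(1/C_o>L/\varepsilon)\le e^{2-\delta L/2}$ for every $L>0$.*

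*Proof.* (a) For $v\in K$, let $\xi_v$ be the part of the sum (2.3) which comes from children outside $K$. It is determined by the bushes at $v$. So the $\xi_v$ are independent, and each is stochastically dominated by $C$.

By (2.1) and (2.2), $\Phi(s)\le s/(1+\varepsilon)+3\varepsilon^2$. Hence
$$C_v\le\xi_v+12\varepsilon^2+\frac1{1+\varepsilon}\sum_{w\in K,\ w\text{ child of }v}C_w.$$
Iterate this inequality. The remainder tends to zero, because it has at most four terms and $C_w\le2(n_0+1)$. We obtain
$$C_v\le\sum_w\rho_w(\xi_w+12\varepsilon^2),\qquad\rho_w=(1+\varepsilon)^{-d(v,w)},$$
where $w$ runs over the descendants of $v$ in $K$. Here $\rho_w\le1$ and $\sum_w\rho_w\le8/\varepsilon$. By independence, Jensen's inequality and Lemma 2.1(b),
$$\mathbb E_Ke^{aC_v/\varepsilon}\le\prod_w\big((1+\varepsilon/2)e^{12a\varepsilon}\big)^{\rho_w}\le\prod_we^{\varepsilon\rho_w}\le e^8.$$

(b) Call a vertex of $K$ *marked* if the solution exceeds $\delta\varepsilon$ at the root of one of its bushes. Marks are independent. By Lemma 2.1(c), a vertex with $n_v\ge n_0-1$ is unmarked with probability at most $(1-\delta\varepsilon/n_0)^{n_0-1}\le e^{-\delta\varepsilon/2}$. So for finite $A\subset K$,
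$$\mathbb P_K(A\text{ contains no marked vertex})\le e^{-\delta\varepsilon(|A|-2)/2}.\tag{2.5}$$
If $w$ is a child of $v$, then $C_v\ge C_w/(1+C_w)$, that is, $1/C_v\le1+1/C_w$. Summing along a path gives
$$1/C_v\le d(v,w)+2/(\delta\varepsilon)\qquad\text{if }w\text{ is a marked descendant of }v.\tag{2.6}$$
We may assume that $r=(L-2/\delta)/\varepsilon$ is positive. If $1/C_o>L/\varepsilon$, then by (2.6) no vertex of $K$ within distance $r$ of $o$ is marked. There are at least $r$ such vertices, so (2.5) gives (b). ∎

## 3. Markov chains on trees

In this section $Y$ is the rate one simple random walk on a fixed infinite, locally finite tree with root $o$. Write $T_v$ for the hitting time of $v$. The heat kernel $q_t$ is symmetric, and $t\mapsto q_t(o,o)$ is non-increasing by the spectral theorem. Define the resolvent at time scale $t$ by
$$G_t=G_t(o)=\int_0^\infty e^{-s/t}q_s(o,o)\,ds.$$

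Both lemmas below are of a standard kind. The first is the continuous time form of the recursion in [JW] and [DJW], and the second is an elementary Tauberian estimate.

For $v\ne o$ with parent $\bar v$, let $h_v=E^ve^{-\lambda T_{\bar v}}$. For every $v$, let
$$C_v=\sum_{w\text{ child of }v}(1+\lambda-h_w).$$

**Lemma 3.1.** *We have $h_v=(1+\lambda+C_v)^{-1}$ for $v\ne o$, so $(C_v)$ is a non-negative solution of (2.3). Moreover $G_{1/\lambda}=1/C_o$.*

*Proof.* The first holding time has Laplace transform $1/(1+\lambda)$, and a walk which steps from $v$ to a child must return to $v$ before it reaches $\bar v$. Conditioning on the first jump from $v$, and then on the first jump from $o$, gives
$$(1+\lambda)\mu_vh_v=1+h_v\sum_{w\text{ child of }v}h_w,\qquad(1+\lambda)\mu_oG_{1/\lambda}=1+G_{1/\lambda}\sum_{w\text{ child of }o}h_w.$$
Since $v$ has $\mu_v-1$ children and $o$ has $\mu_o$ children, these are the stated identities. ∎

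**Lemma 3.2.** *For all $t,t'>0$,*
$$\frac{G_{t'}-eG_t}{t'}\le q_t(o,o)\le\frac{eG_t}t.$$

*Proof.* Let $I=\int_0^tq_s(o,o)\,ds$, so that $I\le eG_t$. By monotonicity, $tq_t(o,o)\le I$ and $G_{t'}\le I+t'q_t(o,o)$. ∎

## 4. Heat kernel estimates on the incipient infinite cluster

*Proof of Theorem 1.1.* Let $K$ be a skeleton, $o\in K$ and $t,L\ge1$. Take $\varepsilon=t^{-1/3}$, so that $G_t(o)=1/C_o$ by Lemma 3.1. Proposition 2.2 and Markov's inequality give
$$\mathbb P_K\big(L^{-1}\le t^{-1/3}G_t(o)\le L\big)\ge1-e^{8-aL}-e^{2-\delta L/2}\ge1-e^{9-\delta L/2}.\tag{4.1}$$
Apply this at the times $t$ and $t'=64L^6t$. When both events occur, $G_t\le Lt^{1/3}$ and $G_{t'}\ge4Lt^{1/3}$. So by Lemma 3.2,
$$\mathbb P_K\Big(\frac1{64L^5}\le t^{2/3}q^\omega_t(o,o)\le3L\Big)\ge1-2e^{9-\delta L/2}.\tag{4.2}$$

For $n\ge3$, let $F_n$ be the event in (4.2) with $o=x$, $t=e^n$ and $L=L_n=(4/\delta)\log n$. Averaging over the backbone gives $\mathbb P_x(F_n^c)\le2e^9n^{-2}$. Let $N\ge3$ be the least integer such that $F_n$ holds for all $n\ge N$, with $N=\infty$ if there is none, and set $S(x)=e^N$. For real $k>3$,
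$$\mathbb P_x(N\ge k)\le\sum_{n\ge k-1}2e^9n^{-2}\le c/k.$$
This proves (1.1), which is trivial for $m\le e^3$ once $c_0\ge3$.

If $t\ge S(x)$ and $n=\lfloor\log t\rfloor$, then $F_n$ and $F_{n+1}$ both hold. Moreover
$$q^\omega_{e^{n+1}}(x,x)\le q^\omega_t(x,x)\le q^\omega_{e^n}(x,x),\qquad L_n\le L_{n+1}\le(8/\delta)\log\log t.$$
This proves (1.2). Finally, $\mathbb B$ is countable, so $\mathbb P$-a.s. $S(x)<\infty$ for all $x\in\mathcal G$. Part (b) follows. ∎

## 5. Off-diagonal bounds and displacement

By Lemma 3.1 and the strong Markov property,
$$E^x_\omega e^{-\lambda T_o}=\prod_{v\in\gamma(x,o)\setminus\{o\}}(1+\lambda+C_v)^{-1}.\tag{5.1}$$
A discrete time version of this formula appears in [DJW]. Here it replaces the chaining arguments of [BK].

**Lemma 5.1.** *For $o,x\in K$, $t>0$ and $\varepsilon\in(0,1]$,*
$$\mathbb E_KP^x_\omega(T_o\le t)\le c_1\exp\big(\varepsilon^3t-c_2\varepsilon\,d(o,x)\big).$$

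*Proof.* Let $\ell=\lceil3/\varepsilon\rceil$. Among the vertices in (5.1), choose $k=\lfloor d(o,x)/(2\ell)\rfloor$ disjoint blocks of $2\ell$ consecutive vertices. Call a block *good* if its half further from $o$ contains a marked vertex. These events are independent, and by (2.5) each has probability at least $1-e^{-\delta/2}$.

By (2.6), each vertex $v$ in the nearer half of a good block has $1/C_v\le3\ell/\delta$. So a good block contributes to (5.1) a factor of at most $(1+\delta/(3\ell))^{-\ell}\le(1+\delta/3)^{-1}$. Hence $\mathbb E_KE^x_\omega e^{-\lambda T_o}\le e^{-ck}$, and Markov's inequality completes the proof. ∎

*Proof of Theorem 1.3.* Let $K$ be a skeleton containing $x$ and $y$.

(a) As in [BK], we split at a vertex $z\in\gamma(x,y)$ whose distance from both ends is at least $(R-1)/2$. Let $Q$ be the maximum of $q^\omega_{t/2}(v,v)$ over $v\in\{x,y,z\}$. By (4.2), or by $Q\le1$ if $t<2$, we have $\mathbb E_KQ^2\le ct^{-4/3}$. This settles the case $R=0$, so let $R\ge1$.

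Since $q_s(v,w)^2\le q_s(v,v)q_s(w,w)$, both $q^\omega_s(z,x)$ and $q^\omega_s(z,y)$ are at most $Q$ for $s\ge t/2$. A trajectory from $x$ to $y$ of duration $t$ visits $z$ in the first or the second half of that time. So reversibility and the strong Markov property give
$$q^\omega_t(x,y)\le Q\big(P^x_\omega(T_z\le t/2)+P^y_\omega(T_z\le t/2)\big).$$
By the Cauchy–Schwarz inequality and Lemma 5.1, for some $c'\le1$,
$$\big(\mathbb E_Kq^\omega_t(x,y)\big)^2\le ct^{-4/3}\exp(\varepsilon^3t-c'\varepsilon R).$$
Now take $\varepsilon=(c'R/(2t))^{1/2}\le1$.

(b) Take $o=y$. By Proposition 2.2(a) there is a constant $A\ge1$ such that $\mathbb E_K(\lambda+C_v)\le A\varepsilon/4$ for all $v\in K$. By Markov's inequality and (5.1), with probability at least $3/4$ we have $E^x_\omega e^{-\lambda T_y}\ge e^{-A\varepsilon R}$.

Choose $\varepsilon=(2/t)^{1/3}\vee(2AR/t)^{1/2}$, which is at most $1$ when $t\ge2A(R\vee1)$. Then $\lambda t\ge1+A\varepsilon R$, so on the event above
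$$P^x_\omega(T_y\le t)\ge E^x_\omega e^{-\lambda T_y}-e^{-\lambda t}\ge\tfrac12e^{-A\varepsilon R}.$$
By (4.2), also $q^\omega_t(y,y)\ge ct^{-2/3}$ with probability at least $3/4$. The strong Markov property and monotonicity give
$$q^\omega_t(x,y)\ge P^x_\omega(T_y\le t)\,q^\omega_t(y,y).$$
Both events occur with probability at least $1/2$, and $\varepsilon R\le c(1+(R^3/t)^{1/2})$. This proves (b). ∎

*Proof of Theorem 1.2.* Take $K=b\cup\gamma(0,x)$ and $o=x$.

*Upper bounds.* Following [BK], we count only vertices with long lines of descent. Let $s_n$ be the probability that the Galton–Watson tree reaches generation $n$. Then $1-s_{n+1}\ge(1-s_n/2)^2$, so $1/s_{n+1}\ge1/s_n+1/4$ and $s_n\le4/n$.

For $y\in\mathbb B$ with $d(x,y)=R\ge1$, let $A_y$ be the event that $y\in\mathcal G$ and $y$ has a descendant at distance $2R$ from $x$. At most four such $y$ lie in $K$. There are at most $4R$ vertices of $K$ at distance less than $R$ from $x$, and the bushes at each contain on average at most one vertex at distance $R$ from $x$. Hence
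$$\sum_y\mathbb P_K(A_y)\le4+4Rs_R\le20.$$

If $D_t\ge2R$, then $T_y\le t$ for some $y$ for which $A_y$ holds. Given $y\in\mathcal G$, the cluster has law $\mathbb P_{K\cup\gamma(0,y)}$. Under this law $A_y$ and $P^x_\omega(T_y\le t)$ are independent, because they depend on edges on opposite sides of $y$. Lemma 5.1, with root $y$ and $\varepsilon=t^{-1/3}$, therefore gives
$$\mathbb E_KP^x_\omega(D_t\ge2R)\le c\exp(-c'Rt^{-1/3}).$$
By Jensen's inequality, $\mathbb E_x\exp(c''t^{-1/3}E^x_\omega D_t)\le c$ for $t\ge1$. This gives the upper bound in (a). The one in (b) follows from the Borel–Cantelli lemma along $t=e^n$, since $D_t$ is non-decreasing.

*Lower bounds.* Let $V(r)=\sum_{d(x,v)\le r}\mu_v$. We first check that, as in [DJW],
$$(G_{1/\lambda}-r)V(r)\le1/\lambda.\tag{5.2}$$
Put $g(v)=\int_0^\infty e^{-\lambda s}q^\omega_s(v,x)\,ds$. If $w$ is a child of $v$, then $g(w)=h_wg(v)$ and $h_wC_w\le1-h_w\le C_v$. Therefore
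$$g(w)C_w\le g(v)-g(w)\le g(v)C_v.$$
Since $g(x)C_x=1$, induction shows that $g$ decreases by at most $1$ along each edge. Together with $\sum_vg(v)\mu_v=1/\lambda$, this proves (5.2).

Let $L\ge1$ and $t\ge125L^3$, and put $t'=t/(125L^3)$ and $r=t^{1/3}/(10L^2)$. By (4.1) and (4.2), outside an event of probability at most $3e^{9-\delta L/2}$ we have $G_{t'}\ge2r$ and $q^\omega_t(x,x)\le3Lt^{-2/3}$. Then $V(r)\le t'/r$ by (5.2). For every $s\ge t$, the Cauchy–Schwarz inequality gives
$$P^x_\omega(d(x,Y_s)\le r)^2\le V(r)\,q^\omega_{2s}(x,x)\le6/25<1/4,$$
and so $E^x_\omega d(x,Y_s)\ge t^{1/3}/(20L^2)$.

Taking $t=e^n$ and $L=L_n$, the Borel–Cantelli lemma gives the lower bound in (b). Taking $L$ to be a large constant gives the one in (a) for $t\ge125L^3$. For the remaining $t\ge1$, use $E^x_\omega d(x,Y_t)\ge te^{-t}$, the probability of exactly one jump. ∎
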